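\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\mathrm{diam}}

\title{Locality-Sensitive Orderings and Reliable Spanners: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Le [2022] used locality-sensitive orderings (LSO) to obtain
oblivious reliable spanners with $\tilde O(n)$ edges, of stretch $2$ for trees
and $2+\eps$ for planar and minor-free graphs. They also proved that metrics of
doubling dimension $d$ have LSO's and ultrametric covers of size $\eps^{-O(d)}$.

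We give short proofs of both theorems, with the same bounds. For the spanners,
we draw one random point from each block of an ordering. The size bound is then
deterministic, and reliability against an arbitrary attack follows from
linearity of expectation. The orderings come from bisecting separator paths,
with no landmarks and no auxiliary trees. For doubling metrics, we use net-trees
in which every node prefers a parent of a fixed color. This removes the
matchings, the partition covers, and the rounding into hierarchies.
\end{abstract}

\section{Introduction}

Many problems on metric spaces become easy once the points lie on a line.
Locality-sensitive orderings, due to Chan, Har-Peled, and Jones \cite{CHJ20},
exploit this by replacing the space with a few linear orders.

\begin{definition}[$(\tau,\rho)$-LSO]
A $(\tau,\rho)$-LSO of a metric $(X,d_X)$ consists of at most $\tau$ orderings
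of $X$ with the following property. For any $x\ne y$, in one of the orderings
the points between $x$ and $y$ form two consecutive intervals, one within
distance $\rho\cdot d_X(x,y)$ of $x$, and the other within that distance of $y$.
\end{definition}

A central application is to networks that survive massive failures. Such networks
were introduced by Bose et al.\ \cite{BDMS13}, and were built from Euclidean LSO's
by Buchin, Har-Peled, and Ol\'ah \cite{BHO19,BHO20}. In a graph on $X$, we always
give the edge $\{x,y\}$ weight $d_X(x,y)$.

\begin{definition}[Reliable spanner]
A random graph $H$ on $X$ is an oblivious $\nu$-reliable $t$-spanner if for each
fixed attack $B\subseteq X$ one can choose $B^+\supseteq B$, depending on $H$,
so that $\E|B^+|\le(1+\nu)|B|$ and
\[
d_{H[X\setminus B]}(x,y)\le t\cdot d_X(x,y)\qquad\text{for all }x,y\notin B^+.
\]
Its size is the maximum number of edges over all outcomes of $H$.
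\end{definition}

Har-Peled, Mendel, and Ol\'ah \cite{HMO21} reached stretch $3+\eps$ for trees and
planar graphs, with size depending on the aspect ratio. The headline result of
Filtser and Le \cite{FL22} removes this dependence and brings the stretch down
to $2$ or $2+\eps$. Below stretch $2$, even a star needs $\Omega(n^2)$ edges.
(Shortest path decompositions, or SPD's, and ultrametric covers are defined in
Section~\ref{sec:prelim}.)

\begin{theorem}[Reliable Spanners \cite{FL22}]\label{thm:main}
Let $\nu,\eps\in(0,1)$, and let $G$ be a weighted $n$-vertex graph. The metric
$d_G$ has an oblivious $\nu$-reliable spanner of
\begin{enumerate}
\item stretch $2$ and size $n\cdot O(\nu^{-1}k^2\log^3n)$, if $G$ has treewidth
$k$ (for a tree, $k=1$);
\item stretch $2+\eps$ and size $n\cdot O(\nu^{-1}\eps^{-2}D^2\log^3n)$, if $G$
has an SPD of depth $D$;
\item stretch $2+\eps$ and size $n\cdot O(\nu^{-1}\eps^{-2}\log^5n)$, if $G$ is
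planar or excludes a fixed minor.
\end{enumerate}
\end{theorem}

Their other principal result makes the number of orderings in a doubling metric
independent of $n$. The earlier bound was $(\eps^{-1}\log n)^{O(d)}$ \cite{CHJ20}.

\begin{theorem}[Doubling Metrics \cite{FL22}]\label{thm:doubling}
For $\eps\in(0,\frac12)$, a metric of doubling dimension $d$ has an
$(\eps^{-O(d)},\eps)$-LSO and an
$(\eps^{-O(d)},1+\eps,\frac1\eps,\eps^{-O(d)})$-ultrametric cover.
\end{theorem}

\subsection{Our contribution}

We reprove both theorems in full. Their proofs import only the separator
theorems in Fact~\ref{fact:sep}, which \cite{FL22} imports as well, and which
serve only to bound the SPD depth. Table~\ref{tab:steps} lists the steps that
are replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.16\textwidth}|p{0.47\textwidth}|p{0.27\textwidth}|}
\hline
Task & Steps in \cite{FL22} & Here\\ \hline
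Reliability &
Harmonic sampling; tail estimates for prefix attacks; reduction of general
attacks to prefix attacks; conditioning to bound the size &
One sample per block (Lemma~\ref{lem:sample})\\ \hline
Crossing a separator path &
Landmark lemma (cited); auxiliary tree on copies of the vertices; LSO of that
tree; removal of duplicates &
One bisection rule (Lemma~\ref{lem:path})\\ \hline
Doubling metrics &
Red--blue matchings; pairwise partition covers; rounding to laminar partitions;
Walecki's theorem &
One rule for choosing parents (Lemma~\ref{lem:siblings})\\ \hline
\end{tabular}
\caption{The original proofs and the present ones.}\label{tab:steps}
\end{table}

\paragraph{Reliable spanners.}
We keep the outline of \cite{FL22}: sort the points around separator vertices,
and sample centers more densely toward the left of each ordering. The main
difficulty is to bound the number of points that precede the first surviving
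center. We cut the ordering into geometrically growing blocks and sample one
center in each. The total size of the blocks whose center fails has expectation
exactly $|B|$, whatever the shape of $B$, and the loss is charged to this quantity.

\paragraph{Left-sided LSO.}
All vertices bisect a separator path in the same way. A vertex stops bisecting
a subpath once its distance function is nearly linear, with slope $\pm1$, along
it. For two vertices, a good common hub is then found at an end of the subpath
where the first of them stops.

\paragraph{Classic LSO and ultrametric cover.}
The original construction first matches net points at each scale, and then
repairs the resulting partitions so that they nest. We build the trees first,
and ask only that $x$ and $y$ lie below two small sibling nodes. Siblings have
different colors, so the pair is identified by naming two colors.

\paragraph{General metrics.}
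As a by-product, the spanner theorem of \cite{FL22} for general metrics follows
from Thorup--Zwick labels, with stretch $8k-2$ in place of $8k+\eps$
(Corollary~\ref{cor:general}). We do not revisit the remaining results of that
paper, on triangle LSO's, covers of general metrics, spanners for the line and
for ultrametrics, and connectivity preservers.

\subsection{Related work}

Filtser \cite{Fil23} isolated orderings sorted by distance from a root under the
name rooted LSO. These are essentially the hub labels of Cohen et al.\ \cite{CHKZ03},
and Observation~\ref{obs:hub} is not new. Filtser, Gitlitz, and Neiman \cite{FGN23}
built light reliable spanners for minor-free graphs, again with harmonic sampling.
Elkin and Shabat \cite{ES26} derive reliable spanners from HST covers through the
triangle-LSO reduction of \cite{FL22}. Our sampling scheme is ordinary stratified
sampling, and the quantity we charge to is the Horvitz--Thompson estimator
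\cite{HT52} of $|B|$. The monotone potential in Lemma~\ref{lem:path} is the one
behind the landmark lemma of Klein \cite{Kle02} and Thorup \cite{Tho04}.

The plan of our doubling construction, with shifted trees of large branching
whose children are ordered in several ways, is the Euclidean plan of \cite{CHJ20}.
Coloring nets is standard; see \cite{BFN19}. The closest earlier idea is the net
tree cover of La and Le \cite{LL24}, who color net points to imitate shifting.
They use it to stabilize a dynamic net-tree, and still run a pairing stage to
obtain the LSO. The tree covers of \cite{LLS25} also rest on red--blue matchings.
Section~\ref{sec:doubling} shows that the coloring alone suffices for
Theorem~\ref{thm:doubling}.

\section{Preliminaries}\label{sec:prelim}

Metrics are finite and have $n\ge2$ points. Graphs are connected and have
positive edge weights. Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$.
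Doubling dimension $d$ means that $2^d$ balls of radius $r/2$ suffice to cover any
ball of radius $r$. Since $n\ge2$, we have $d\ge1$.

A \emph{$k$-HST} on $X$ is a rooted tree with leaf set $X$ and labeled nodes. The
leaves have label $0$, and a parent's label is at least $k$ times each child's.
The distance of two leaves is the label of their lowest common ancestor. A
\emph{$(\tau,\rho,k,\delta)$-ultrametric cover} is a family of at most $\tau$
$k$-HSTs of degree at most $\delta$, such that each pair $x,y$ is at distance at
least $d_X(x,y)$ in all of them, and at most $\rho\cdot d_X(x,y)$ in one of them.

An \emph{SPD} of $G$ \cite{AFGN18} deletes the vertices of a shortest path,
possibly a single vertex, and recurses on each remaining component with that
component's own metric. The graphs met in the recursion are the \emph{pieces}.
The \emph{depth} is the largest number of pieces that contain one vertex.

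\begin{fact}\label{fact:sep}
\emph{(a)} A graph of treewidth $k$ has a set of at most $k+1$ vertices whose
removal leaves components of at most half its size \cite{RS86}. Deleting such
vertices one at a time gives an SPD of depth $O(k\log n)$ whose paths are single
vertices.

\emph{(b)} A weighted graph excluding a fixed minor has an SPD of depth $O(\log n)$
(\cite{AG06}, in the form stated in \cite{AFGN18}; see \cite{Tho04} for planar graphs).
\end{fact}

\section{Left-sided Locality Sensitive Ordering}

\begin{definition}[Left-sided LSO \cite{FL22}]\label{def:left}
A $(\tau,\rho)$-left-sided LSO is a family of orderings of subsets of $X$, with
each point in at most $\tau$ of them, such that any $x,y$ lie in a common ordering
$\sigma$ in which
\[
x'\preceq_\sigma x\ \text{ and }\ y'\preceq_\sigma y
\quad\Longrightarrow\quad d_X(x',y')\le\rho\cdot d_X(x,y).
\]
\end{definition}

The next two statements are from \cite{FL22}. Their new proofs are given in
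Sections~\ref{sec:spanner} and~\ref{sec:spd}.

\begin{theorem}[Spanners From Left-sided LSO]\label{thm:meta}
For $\nu\in(0,1)$, a metric with a $(\tau,\rho)$-left-sided LSO has an oblivious
$\nu$-reliable $2\rho$-spanner of size $n\cdot O(\nu^{-1}\tau^2\log n)$.
\end{theorem}

\begin{theorem}[Left-sided LSO From SPD]\label{thm:spd}
For $\eps\in(0,1)$, a graph with an SPD of depth $D$ has an
$(O(D\eps^{-1}\log n),1+\eps)$-left-sided LSO. If all paths of the SPD are single
vertices, it has a $(D,1)$-left-sided LSO.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:meta} to the orderings of Theorem~\ref{thm:spd}. For item~1,
Fact~\ref{fact:sep}(a) gives $\tau=O(k\log n)$ and $\rho=1$. For item~2, take
$\tau=O(D\eps^{-1}\log n)$ and $\rho=1+\eps/2$. Item~3 is the case $D=O(\log n)$,
by Fact~\ref{fact:sep}(b).
\end{proof}

\subsection{Reliable Spanners: Proof of Theorem~\ref{thm:meta}}\label{sec:spanner}

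Given centers $Z\subseteq[m]$ and an attack $B\subseteq[m]$, call $i\in[m]$
\emph{stranded} if $i\notin B$ but every center $z\le i$ is in $B$.

\begin{lemma}[One Sample Per Block]\label{lem:sample}
For $\eta\in(0,1)$ there is a random set $Z\subseteq[m]$, always of size at most
$2+\log_{1+\eta}m$, such that each fixed $B\subseteq[m]$ strands at most
$\eta|B|$ points in expectation.
\end{lemma}

\begin{proof}
Cut $[m]$ from left to right into blocks $I_1,I_2,\dots$ with
\[
|I_j|=1+\lfloor\eta s_j\rfloor,\qquad\text{where } s_j=|I_1|+\dots+|I_{j-1}|.
\]
The last block may be shorter. Since $s_2=1$ and $s_{j+1}\ge(1+\eta)s_j$ whenever
$I_{j+1}$ exists, there are at most $2+\log_{1+\eta}m$ blocks. Let $Z$ consist of
one uniformly random point $z_j$ from each $I_j$, chosen independently.

Fix $B$, and let $Y$ be the total size of the blocks with $z_j\in B$. Then
$\E Y=\sum_j|I_j\cap B|=|B|$. Let $A_j$ be the event that $z_j$ is the first
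center outside $B$. These events are disjoint, and $s_j\le Y$ on $A_j$.

A point $i\in I_j\setminus B$ can be stranded only if $z_1,\dots,z_{j-1}\in B$ and
$z_j\ne i$. So the expected number of stranded points in $I_j$ is at most
\[
\Pr[z_1,\dots,z_{j-1}\in B]\cdot|I_j\setminus B|\cdot\frac{|I_j|-1}{|I_j|}
=\Pr[A_j]\cdot(|I_j|-1)\le\eta\, s_j\Pr[A_j].
\]
The sum over $j$ is at most $\eta\,\E Y=\eta|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
In each ordering $\sigma$, draw centers by Lemma~\ref{lem:sample} with
$\eta=\nu/\tau$, and join every center to all other points of $\sigma$. The
orderings have total length at most $n\tau$, so there are always at most
$n\tau\cdot O(\eta^{-1}\log n)$ edges.

Given $B$, let $B^+$ be $B$ together with all points stranded in some ordering. Then
\[
\E|B^+\setminus B|\le\eta\sum_\sigma|B\cap\sigma|\le\eta\tau|B|=\nu|B|.
\]
For $x,y\notin B^+$, take $\sigma$ from Definition~\ref{def:left}. Neither point is
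stranded, so $\sigma$ has a center outside $B$, and the first such center $z$
satisfies $z\preceq_\sigma x$ and $z\preceq_\sigma y$. Hence $d_X(x,z)$ and
$d_X(z,y)$ are both at most $\rho\cdot d_X(x,y)$. Each of $x,y$ is equal or adjacent
to $z$, which gives a path of length at most $2\rho\cdot d_X(x,y)$ avoiding $B$.
\end{proof}

\subsection{SPD Graphs: Proof of Theorem~\ref{thm:spd}}\label{sec:spd}

A \emph{$(\tau,\rho)$-hub labeling} gives each point $x$ a set $L(x)\subseteq X$ of
size at most $\tau$, so that any $x,y$ have a hub $c\in L(x)\cap L(y)$ with
$d_X(x,c)+d_X(c,y)\le\rho\cdot d_X(x,y)$.

\begin{observation}\label{obs:hub}
A $(\tau,\rho)$-hub labeling yields a $(\tau,\rho)$-left-sided LSO.
\end{observation}

\begin{proof}
For each $c$, sort $\{x:c\in L(x)\}$ by distance from $c$. If $x'\preceq x$ and
$y'\preceq y$ in this ordering, then
$d_X(x',y')\le d_X(x',c)+d_X(c,y')\le d_X(x,c)+d_X(c,y)$.
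\end{proof}

The next lemma handles one path. It is not needed for trees or bounded treewidth.

\begin{lemma}[Bisection]\label{lem:path}
Let $P$ be a shortest path in a graph $G$ with at most $n$ vertices, and let
$\eps\in(0,1)$. There are sets $L_P(v)\subseteq P$ of size $O(\eps^{-1}\log n)$ such
that for all $u,v\in G$ and $t\in P$, some $c\in L_P(u)\cap L_P(v)$ satisfies
\[
d_G(u,c)+d_G(c,v)\le(1+\eps)\bigl(d_G(u,t)+d_G(t,v)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $v$, let $p$ be a nearest vertex of $P$, and put $h_v=d_G(v,p)$. The
\emph{slack} of a subpath $Q$ with ends $a,b$ is
\[
s_v(Q)=d_G(a,b)-|d_G(v,a)-d_G(v,b)|\ \ge0.
\]
Put both ends of $P$ in $L_P(v)$, and apply the following rule to $Q=P$.
\begin{quote}
If $Q$ has an interior vertex and $s_v(Q)>\eps h_v$, add the middle vertex of $Q$
to $L_P(v)$, and recurse on the two halves that meet there.
\end{quote}
The middle is taken by number of edges, with ties broken in the same way for all $v$.

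\emph{Size.} For $w\in P$ let $g(w)=d_G(p,w)-d_G(v,w)\in[-h_v,h_v]$. If $p,a,b$
occur in this order along $P$, in either direction, then the subpath $Q$ from $a$
to $b$ has
\[
g(b)-g(a)=d_G(a,b)-\bigl(d_G(v,b)-d_G(v,a)\bigr)\ge s_v(Q)\ge0.
\]
So $g$ is monotone on each side of $p$, and edge-disjoint subpaths on one side have
total slack at most $2h_v$. At each depth of the recursion, $v$ therefore splits at
most $2/\eps$ subpaths on each side of $p$, and at most one with $p$ in its
interior. The recursion has depth $O(\log n)$.

\emph{Stretch.} Start with $Q=P$. While both $u$ and $v$ split $Q$, pass to a half
containing $t$. Throughout, the ends $a,b$ of $Q$ lie in $L_P(u)\cap L_P(v)$. If the
final $Q$ has no interior vertex, take $c=t$. Otherwise, by symmetry,
$s_v(Q)\le\eps h_v\le\eps\, d_G(v,t)$. Name the ends so that $d_G(v,a)\le d_G(v,b)$.
Since $d_G(a,t)=d_G(a,b)-d_G(t,b)$,
\[
d_G(v,a)+d_G(a,t)=d_G(v,b)-d_G(t,b)+s_v(Q)\le(1+\eps)\,d_G(v,t).
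\]
Adding $d_G(t,u)$ to both sides shows that $c=a$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spd}]
Apply Lemma~\ref{lem:path} inside every piece to the path $P$ deleted from it. Let
$L(v)$ be the union of the sets $L_P(v)$ over the at most $D$ pieces containing $v$.

Given $u,v$, fix a shortest $u$--$v$ path in $G$, and let $G'$ be the smallest piece
containing it. The path deleted from $G'$ meets it at some vertex $t$, and
$d_{G'}(u,t)+d_{G'}(t,v)=d_G(u,v)$. Since $d_G\le d_{G'}$, the lemma shows that $L$ is
an $(O(D\eps^{-1}\log n),1+\eps)$-hub labeling. If all paths are single vertices, use
$L_P(v)=P$ and $c=t$ instead, which gives a $(D,1)$-hub labeling.
Observation~\ref{obs:hub} finishes both cases.
\end{proof}

\subsection{General Metrics}

Thorup and Zwick \cite{TZ05} showed that for every integer $h\ge1$, every metric has
an $(O(hn^{1/h}\log n),2h-1)$-hub labeling, formed by their bunches and pivots. Take
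$h=2k$, and apply Observation~\ref{obs:hub} and Theorem~\ref{thm:meta}.

\begin{corollary}\label{cor:general}
For $\nu\in(0,1)$ and every integer $k\ge1$, every $n$-point metric has an oblivious
$\nu$-reliable $(8k-2)$-spanner of size $O(\nu^{-1}k^2n^{1+1/k}\log^3n)$.
\end{corollary}

\section{LSO and Ultrametric Covers for Doubling Metrics}\label{sec:doubling}

Let $q$ be the least power of two with $q\ge52/\eps$, and let
$\chi=\lceil(8q)^d\rceil$. Both are at most $\eps^{-O(d)}$. For a node $u$ of a rooted
tree, $C(u)$ denotes the set of leaves below $u$. Both parts of
Theorem~\ref{thm:doubling} come from the next lemma, proved in Section~\ref{sec:trees}.

\begin{lemma}[Sibling Lemma]\label{lem:siblings}
There are $\chi\log q$ rooted trees with leaf set $X$, in which every node has a
positive scale and a color in $[\chi]$, such that:
\begin{enumerate}
\item[(a)] A node $u$ of scale $r$ has $\diam\, C(u)\le6r$, and its parent, if any,
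has scale $qr$.
\item[(b)] Siblings have different colors.
\item[(c)] For any $x\ne y$, some tree has distinct non-leaf siblings $u,v$ with
$x\in C(u)$ and $y\in C(v)$, whose scale $r$ satisfies $qr/4<d_X(x,y)\le qr/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
\emph{The LSO.} For each tree and each ordered pair of colors $a\ne b$, list the
leaves depth-first. At every node, visit the child of color $a$ first and the child of
color $b$ next, when they exist. This gives at most $\chi^3\log q$ orderings.

Given $x,y$, take $u,v$ from (c), and let $a,b$ be their colors. In that ordering
$C(u)$ and $C(v)$ are adjacent intervals. The points between $x$ and $y$ thus form a
suffix of $C(u)$ followed by a prefix of $C(v)$. By (a), they are within
$6r\le\frac{24}{q}d_X(x,y)\le\eps\, d_X(x,y)$ of $x$ and of $y$, respectively.

\emph{The cover.} For each tree, colors $a\ne b$, and integer $6\le\lambda\le q$, form
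an HST as follows. Give label $0$ to the leaves and label $\lambda r$ to every other
node of scale $r$. Whenever two non-leaf siblings $u,v$ of the original tree have
colors $a,b$, scale $r$, and $\diam(C(u)\cup C(v))\le\lambda r$, merge them into one
node with the same label and the children of both. By (b), the merged pairs are
disjoint, and each node ends with at most $2\chi$ children. By (a), the result is a
$q$-HST, and hence a $\frac1\eps$-HST. Each label bounds the diameter of the leaves
below it, so no distance shrinks. There are at most $\chi^3q\log q$ such HSTs.

Given $x,y$, take $u,v,a,b$ as before, and set
$\lambda=\lceil d_X(x,y)/r\rceil+12\le q/2+12\le q$. Then
$\diam(C(u)\cup C(v))\le d_X(x,y)+12r\le\lambda r$, so $u$ and $v$ are merged. The HST
distance of $x$ and $y$ is therefore at most
\[
\lambda r\le d_X(x,y)+13r\le\Bigl(1+\frac{52}{q}\Bigr)d_X(x,y)\le(1+\eps)\,d_X(x,y).
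\qedhere
\]
\end{proof}

\begin{remark}
The cover theorem in \cite{FL22} has a converse: a $(\tau,\rho,k,\delta)$-ultrametric
cover with $k\ge2\rho$ forces doubling dimension at most $\log(\tau\delta)$. We recall
their argument for completeness. Given a ball of radius $r$ around $x$, take in each
HST the highest node with label at most $\rho r$ on the path from $x$ to the root. The
leaf sets of these nodes cover the ball. Each is a single point, or splits among at most
$\delta$ children into sets of diameter at most $\rho r/k\le r/2$.
\end{remark}

\subsection{Net-Trees with a Preferred Color: Proof of Lemma~\ref{lem:siblings}}
\label{sec:trees}

Rescale so that all distances between distinct points are at least $q^2$. For each
power of two $r\ge1$, let $N_r\subseteq X$ be a maximal set with pairwise distances
greater than $r$. Every point of $X$ is within $r$ of $N_r$. A ball of radius $4qr$ is
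covered by $(8q)^d$ balls of radius $r/2$, so it contains at most $\chi$ points of
$N_r$. We can therefore color each $N_r$ greedily with $\chi$ colors so that
\begin{equation}\label{eq:color}
\text{distinct points of $N_r$ at distance at most $4qr$ have different colors.}
\end{equation}

For each $s\in\{1,2,4,\dots,q/2\}$ and each color $c$, define a tree $T_{s,c}$. Its
scales are $s,qs,q^2s,\dots$, ending with the first that is at least $\diam\, X$. Its
nodes of scale $r$ are copies of the points of $N_r$, with their colors. Thus the leaves
are $N_s=X$, and the top scale has a single node. Parents are chosen by one rule.
\begin{quote}
The parent of a node $u$ of scale $r$ is a point of $N_{qr}$ within distance $2qr$ of
$u$, chosen to have color $c$ whenever this is possible.
\end{quote}

By induction, the leaves below a node of scale $r$ are within $3r$ of it, because
$3r+2qr\le3qr$. This proves (a). Siblings of scale $r$ are within $4qr$ of each other,
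so \eqref{eq:color} proves (b).

For (c), let $r$ be the power of two with $qr/4<d_X(x,y)\le qr/2$, and choose $s$ so
that $r/s$ is a power of $q$. Since $2q\le r<\diam\, X$, the scale $r$ is neither the
bottom nor the top one. Take $w\in N_{qr}$ within $qr$ of $x$, and let $c$ be its color.
Let $u,v$ be the ancestors of $x,y$ of scale $r$ in $T_{s,c}$. They are distinct by (a),
since $d_X(x,y)>qr/4\ge6r$. Both are within
\[
3r+d_X(x,y)+qr\le2qr
\]
of $w$, so $w$ is an eligible parent for both. Any other eligible parent of $u$ or $v$ is
within $4qr$ of $w$, so by \eqref{eq:color} for $N_{qr}$ it does not have color $c$.
Hence $u$ and $v$ both choose $w$. \qed

\section{Conclusions}

The two principal theorems of \cite{FL22} rest on three elementary rules: one for
sampling centers, one for bisecting a path, and one for choosing parents. These proofs
leave the following questions untouched.
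\begin{enumerate}
\item What is the right size of a reliable $2$-spanner for trees? For $\nu=\frac13$,
Bhore et al.\ \cite{BKK25} proved a lower bound of $\Omega(n\log n)$, while
Theorem~\ref{thm:main} gives $O(n\log^3n)$.
\item Filtser and Le asked whether near-linear size is possible for planar graphs at
stretch exactly $2$. In our proof, the only loss beyond $2$ is in Lemma~\ref{lem:path}.
\end{enumerate}

\end{document}
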